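\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\mader}{\operatorname{mader}_{\vec\chi}}

\title{Linear dichromatic number forces subdivisions with congruence constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwon and Lian proved that a digraph of large $(Z_1,Z_2)$-unbalanced dichromatic number contains a subdivision of any given digraph $F$ in which the path replacing each arc $e$ satisfies a prescribed congruence modulo $q_e$. Their bound is exponential in $\sum_e q_e$, and they asked for a polynomial bound. We prove the bound $O(|V(F)|+\sum_e q_e)$, which is optimal up to an absolute constant. The result is new even without congruences: every digraph of dichromatic number at least $11000t^2$ contains a subdivision of the complete digraph on $t$ vertices. This proves a conjecture of Gishboliner, Steiner and Szab\'o. The previous bound was exponential in $t^2$.
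\end{abstract}

\maketitle

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. Paths and cycles in digraphs are directed, and $E(D)$ is the arc set of $D$. The \emph{dichromatic number} $\vec\chi(D)$ is the least number of acyclic sets that cover $V(D)$. Let $\mader(F)$ be the least $N$ such that every digraph $D$ with $\vec\chi(D)\ge N$ contains a subdivision of $F$.

\subsection*{Previous results}
Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e \cite{ACH} proved that $\mader(F)\le 4^{|E(F)|}(|V(F)|-1)+1$. For the complete digraph $\overleftrightarrow{K}_t$, the best bound we know of is $4^{t^2-3t+1}(t-1)+1$. It is due to Gishboliner, Steiner and Szab\'o \cite{GSS}, who conjectured that
\[
\mader(\overleftrightarrow{K}_t)=O(t^2).
\]
Gir\~ao, Popielarz and Snyder \cite{GPS} proved a quadratic bound when the host digraph is a tournament. M\'esz\'aros and Steiner \cite{MS} proved that $\mader(F)\le 22|V(F)|$ when $F$ is an orientation of a subcubic graph with all in- and out-degrees at most two.

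Now give each arc $e$ of $F$ a modulus $q_e\ge2$ and a residue $r_e$. Extending a theorem of Thomassen \cite{Tho} on graphs, Steiner \cite{Ste} showed that large dichromatic number forces a subdivision of $F$ in which the path $R_e$ replacing $e$ has length $r_e$ modulo $q_e$. His proof gives the bound $O(8^{|E(F)|}(|V(F)|+\max_e q_e))$. For totally odd subdivisions of $K_t$ in undirected graphs, Kawarabayashi \cite{Kaw} obtained the bound $O(t^2)$.

Kwon and Lian \cite{KL} generalized Steiner's theorem. For $Z_1,Z_2\subseteq E(D)$, let $\mu(D,Z_1,Z_2)$ be the least number of colours in a vertex colouring of $D$ with no monochromatic cycle $Q$ satisfying $|E(Q)\cap Z_1|\ne|E(Q)\cap Z_2|$. Given integers $a_e,b_e$ coprime to $q_e$, they found $N$ such that $\mu(D,Z_1,Z_2)\ge N$ forces a subdivision of $F$ with
\begin{equation}\label{eq:KL}
a_e|E(R_e)\cap Z_1|+b_e|E(R_e)\cap Z_2|\equiv r_e\pmod{q_e}\qquad\text{for all }e\in E(F).
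\end{equation}
Their $N$ is exponential in $\sum_e q_e$. They asked whether it can be polynomial in $|V(F)|$ and $\max_e q_e$.

\subsection*{New results}
For $Z\subseteq E(D)$, let $\chi_Z(D)$ be the least number of colours in a vertex colouring of $D$ in which no monochromatic cycle contains an arc of $Z$. If $w$ assigns weights to the arcs, $w(R)$ denotes the total weight of a path $R$.

\begin{theorem}\label{thm:main}
Let $F$ be a digraph with a positive integer $q_e$ and a residue $r_e\in\mathbb Z/q_e\mathbb Z$ for each arc $e$. Let $D$ be a digraph and $Z\subseteq E(D)$. For each $e\in E(F)$, let $w_e\colon E(D)\to\mathbb Z/q_e\mathbb Z$ take at most two values on $Z$, each of which generates $\mathbb Z/q_e\mathbb Z$. If
\[
\chi_Z(D)\ge 11000\Bigl(|V(F)|+\sum_{e\in E(F)}q_e\Bigr),
\]
then $D$ contains a subdivision of $F$ with $w_e(R_e)=r_e$ for every $e\in E(F)$.
\end{theorem}

\begin{corollary}\label{cor:KL}
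The theorem of Kwon and Lian holds with $N=11000(|V(F)|+\sum_e q_e)$. For every $F$ and all moduli $q_e\ge2$, the residues $r_e=0$ require $N\ge\frac12(|V(F)|+\sum_e q_e)$.
\end{corollary}

\begin{proof}
Take $Z=Z_1\triangle Z_2$ and $w_e=a_e\mathbf 1_{Z_1}+b_e\mathbf 1_{Z_2}$. Then $\chi_Z(D)\ge\mu(D,Z_1,Z_2)$, and $w_e$ takes only the values $a_e,b_e$ on $Z$. This gives the upper bound.

For the lower bound, let $D$ be complete, $Z_1=E(D)$ and $Z_2=\emptyset$, so that $\mu(D,Z_1,Z_2)=|V(D)|$. A subdivision satisfying \eqref{eq:KL} with all $r_e=0$ has at least $|V(F)|+\sum_e(q_e-1)$ vertices.
\end{proof}

The same linear bound follows for the theorems of Steiner and Thomassen. Taking $Z=E(D)$ and all $q_e=1$ proves the conjecture of Gishboliner, Steiner and Szab\'o.

\begin{corollary}\label{cor:mader}
Every digraph $F$ satisfies $\mader(F)\le11000(|V(F)|+|E(F)|)$. In particular, $\mader(\overleftrightarrow{K}_t)\le11000t^2$.
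\end{corollary}

We have not optimized the constant. The last bound is within a factor $O(\log t)$ of the lower bound $\Omega(t^2/\log t)$ that follows from \cite{EF}. Liu and Luo \cite{LL} recently closed this logarithmic gap for undirected graphs; we do not close it for digraphs.

\subsection*{Method and credits}
The proofs in \cite{ACH,KL,Ste} pass to a breadth-first layer for each new arc of $F$, and lose a constant factor each time. We lose a constant factor only a bounded number of times.

We start with the partition of $V(D)$ into strongly connected parts due to M\'esz\'aros and Steiner \cite{MS}. The main step, Proposition~\ref{prop:outside}, finds a family of parts that is still hard to colour and in which any $m$ parts can be joined to any other $m$ parts by disjoint paths running outside the family. Applying it twice lets us prescribe the pairing as well. Inside the resulting family we find the branch vertices, together with switches that adjust the residues.

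Several ideas come from earlier work. Lemma~\ref{lem:roots} is a variant of the criticality arguments that produce highly connected subgraphs of large chromatic number \cite{AKSST}. Lemma~\ref{lem:delete} is in the spirit of Mader's work on critically connected digraphs \cite{Mad91}, and uses uncrossing as in rooted connectivity augmentation \cite{Fra}. Colouring layer by layer with few forbidden colours is also used, for graphs, in \cite{LL}. Building switches from breadth-first trees goes back to \cite{Ste,KL}.

Apart from Menger's theorem, we use two results without proof.

\begin{theorem}[Mader \cite{Mad72}]\label{thm:mader}
Every nonempty graph of minimum degree at least $4k$ has a $k$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan \cite{TW}]\label{thm:TW}
In a $10k$-connected graph, for any distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$ there are $k$ disjoint paths, the $i$th of which joins $x_i$ to $y_i$.
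\end{theorem}

Disjoint always means vertex-disjoint, and $[k]=\{1,\dots,k\}$. A vertex set is \emph{strong} if it induces a strongly connected digraph. We write $N^-(A)$ for the set of vertices outside $A$ that have an arc into $A$. We use the standard facts that $|N^-(\cdot)|$ is submodular and that $N^-(A\cap A')$ and $N^-(A\cup A')$ lie in $N^-(A)\cup N^-(A')$.

\section{Parts and colourings}

Fix $D$ and $Z$. A colouring of $Y\subseteq V(D)$ is \emph{proper} if no monochromatic cycle of $D[Y]$ contains an arc of $Z$. Let $\chi_Z(Y)$ be the least number of colours in such a colouring. The following lemma is implicit in \cite{MS}.

\begin{lemma}\label{lem:partition}
There is a partition $\mc P$ of $V(D)$ into strong sets, each a union of two acyclic sets, such that every cycle not contained in one member of $\mc P$ meets two members that are joined by arcs in both directions.
\end{lemma}

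\begin{proof}
Repeatedly remove a maximal strong set that is a union of two acyclic sets. Let $Q$ be a cycle not contained in one of the removed sets, and let $P$ be the first removed set that meets $Q$. Take a shortest path $v_1\dots v_k$ in $D[V(Q)\setminus P]$ such that $v_1$ has an in-neighbour in $P$ and $v_k$ has an out-neighbour in $P$. If $k=1$, we are done.

Suppose $k\ge2$. Colour $P$ with two acyclic colour classes, and colour the path alternately. In the strong set $P\cup\{v_1,\dots,v_k\}$, the only out-neighbour of $v_i$ outside $\{v_1,\dots,v_{i-1}\}$ is $v_{i+1}$, for each $i<k$. Also, no $v_i$ with $i>1$ has an in-neighbour in $P$. So every cycle in this set that meets the path uses an arc $v_iv_{i+1}$, and is not monochromatic. This contradicts the maximality of $P$.
\end{proof}

Fix such a partition and call its members \emph{parts}. Let $G$ be the undirected graph on $\mc P$ in which two parts are adjacent if they are joined by arcs in both directions. For $\mc X\subseteq\mc P$, let $V(\mc X)$ be the union of its parts. The properties in Lemma~\ref{lem:partition} survive reversing all arcs, so every lemma below also has a reversed version.

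A set $Y\subseteq V(D)$ is \emph{$(k,f)$-colourable} if, whenever each part is given at most $f$ forbidden colours, $Y$ has a proper colouring from $[k]$ in which no vertex gets a colour forbidden for its part. A family $\mc X$ of parts is $(k,f)$-colourable if $V(\mc X)$ is. The family is \emph{$d$-sparse} if it can be ordered so that each part has fewer than $d$ earlier neighbours in $G$. Any family of at most $d$ parts is $d$-sparse.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] The union of a $(k,f)$-colourable set and a $(k',f)$-colourable set is $(k+k',f)$-colourable.
\item[(b)] Every $d$-sparse family is $(2d+f,f)$-colourable.
\item[(c)] Every set $Y$ is $((f+1)\chi_Z(Y),f)$-colourable. This holds even if each vertex has its own $f$ forbidden colours.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use disjoint palettes. For (b), greedily give each part two permitted colours not given to its earlier neighbours, and colour it with two acyclic classes. By Lemma~\ref{lem:partition}, no cycle is monochromatic. For (c), give each class of an optimal proper colouring its own palette of $f+1$ colours.
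\end{proof}

Let $\mc E\subseteq\mc P$, and let $B$ be a nonempty vertex set disjoint from $V(\mc E)$. An \emph{in-fan of size $d$ for $B$ in $\mc E$} is a family $\mc S\subseteq\mc E$ of $d$ parts such that $D[V(\mc S)]$ contains $d$ disjoint paths ending in $N^-(B)$, one starting in each part of $\mc S$. The paths may have length zero, and $d=0$ is allowed. An \emph{out-fan} is defined by reversing all arcs.

For disjoint vertex sets $B$ and $W$, we say that $B$ is \emph{$d$-shielded from $W$} if there is a set $A\subseteq W$, meeting at most $d$ parts, such that
\[
|N^-(A\cup B)\cap W|\le d.
\]
This property is preserved when $B$ or $W$ is replaced by a subset.

\begin{lemma}\label{lem:fan}
If $B$ has no in-fan of size $d$ in $\mc E$, then $B$ is $d$-shielded from $V(\mc E)$.
\end{lemma}

\begin{proof}
Choose $r<d$ such that there is an in-fan $\mc S$ of size $r$ but none of size $r+1$. Let $W=V(\mc S)$, and let $X$ be the set of first vertices of its $r$ paths. Work in $D[V(\mc E)\cup B]$ with $B$ contracted to a vertex $t$.

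If $t\in A\subseteq(W\setminus X)\cup\{t\}$, the $r$ paths show that $|N^-(A)\cap W|\ge r$. Equality holds for $A=(W\setminus X)\cup\{t\}$. By submodularity in the subdigraph on $W\cup\{t\}$, the sets attaining equality are closed under intersection. Let $A_0$ be the smallest of them. It suffices to show that $N^-(A_0)\subseteq W$, since then $A_0\setminus\{t\}$ witnesses that $B$ is shielded.

Suppose that $z\in N^-(A_0)\setminus W$. There are no $r+1$ disjoint paths from $X\cup\{z\}$ to $N^-(B)$ in $D[W\cup\{z\}]$, since otherwise adding the part of $z$ to $\mc S$ gives an in-fan of size $r+1$. By Menger's theorem, some set $T$ of at most $r$ vertices meets all such paths. It meets each of the $r$ original paths, so $T\subseteq W$.

Let $A$ be the set of vertices that reach $t$ within $(W\setminus T)\cup\{t\}$. Then $A\cap X=\emptyset$ and $N^-(A)\cap W\subseteq T$, so $A_0\subseteq A$. Hence $z$ reaches $t$ through $W\setminus T$, a contradiction.
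\end{proof}

\begin{lemma}\label{lem:peel}
Let $Y_1,\dots,Y_n$ be disjoint vertex sets. Let each $Y_i$ be partitioned into \emph{pieces}, each contained in a part. Suppose that for every $i$:
\begin{enumerate}
\item[(i)] whenever each piece of $Y_i$ is given at most $f+d$ forbidden colours, $Y_i$ has a proper colouring from $[k]$ that avoids them;
\item[(ii)] each piece of $Y_i$ is $d$-shielded from $Y_1\cup\dots\cup Y_{i-1}$.
\end{enumerate}
Then $Y_1\cup\dots\cup Y_n$ is $(k+3d+f,f)$-colourable.
\end{lemma}

\begin{proof}
We use induction on $n$; the hypotheses are preserved by deleting vertices. Fix at most $f$ forbidden colours for each part. Put $W=Y_1\cup\dots\cup Y_{n-1}$, and let $B_1,\dots,B_p$ be the pieces of $Y_n$. Let $A_j\subseteq W$ witness that $B_j$ is shielded, and put $T_j=N^-(A_j\cup B_j)\cap W$. First colour $W\setminus\bigcup_jA_j$ by induction.

Next, for $j=1,\dots,p$ in turn, colour $A'_j=A_j\setminus\bigcup_{l>j}A_l$ as follows. Give each of the at most $d$ parts meeting $A'_j$ its own two colours from $\{k+1,\dots,k+3d+f\}$, avoiding its forbidden colours and the colours currently on $T_j$. Use these to colour $A'_j$ with acyclic classes. Before this step no vertex of $A_j$ was coloured, so all coloured vertices of $N^-(A'_j)$ lie in $T_j$. Hence no monochromatic arc enters $A'_j$ at this stage, and the colouring stays proper.

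Finally, colour $Y_n$ from $[k]$ using (i), forbidding for $B_j$ also the colours on $T_j$. Every in-neighbour of $B_j$ in $W$ lies in $T_j$, or lies in $A_j$ and has a colour larger than $k$. So no monochromatic arc goes from $W$ to $Y_n$, and the colouring is proper.
\end{proof}

\section{Two connectivity lemmas}

\begin{lemma}\label{lem:roots}
Let $k>f+s$, and suppose that $Y$ is not $(k,f)$-colourable. Then there are disjoint sets $S,C\subseteq Y$ such that $|S|\le s$, the set $C$ is not $(k,f+s)$-colourable, and the following holds. For every set $T$ of fewer than $s$ vertices, each vertex of $C\setminus T$ lies in a strong component of $D[Y]-T$ that meets $S$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is minimal subject to not being $(k,f)$-colourable. Choose $S\subseteq Y$ with $|S|\le s$ and a strong component $C$ of $D[Y]-S$ so that $|C|$ is minimum.

Suppose $C$ is $(k,f+s)$-colourable. Given forbidden colours, colour $Y\setminus C$ by minimality, and then colour $C$ avoiding also the colours on $S$. Every monochromatic cycle meeting $C$ avoids $S$, and so lies in $C$. Thus $Y$ is $(k,f)$-colourable, a contradiction. So $C$ is not $(k,f+s)$-colourable, and in particular $|C|\ge2$.

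Suppose that $|T|<s$ and that a strong component $C'$ of $D[Y]-T$ meets $C$ but not $S$. Then $C'\subseteq C$, so $C'=C$ by the choice of $C$. Adding one vertex of $C$ to $T$ produces a smaller strong component, a contradiction.
\end{proof}

The next lemma concerns an arbitrary digraph $J$ with a set $S\subseteq V(J)$. Call a vertex $v\notin S$ \emph{$s$-reachable} if, for every $T\subseteq V(J)\setminus\{v\}$ with $|T|<s$, there is a path from $S\setminus T$ to $v$ in $J-T$. The set deleted in the lemma may be arbitrarily large, yet no connectivity is lost. This will allow us to iterate it indefinitely.

\begin{lemma}\label{lem:delete}
Let $s\ge1$, and let $U\subseteq V(J)\setminus S$ be a nonempty set of $s$-reachable vertices. Let $B_u$, for $u\in U$, be disjoint strong subsets of $V(J)\setminus S$ with $u\in B_u$. Let $H$ be a graph on $U$ of minimum degree at least $17s$, whose adjacent vertices are joined in $J$ by arcs in both directions. Then there is $u\in U$ such that every vertex of $U\setminus\{u\}$ is $s$-reachable in $J-B_u$.
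\end{lemma}

\begin{proof}
Take a maximal collection $H_1,\dots,H_n$ of disjoint $4s$-connected subgraphs of $H$. By Theorem~\ref{thm:mader}, $n\ge1$. The set $U'=\bigcup_iV(H_i)$ has more than $4sn$ vertices. Form $J^+$ from $J$ by adding, for each $i$, a new vertex $h_i$ joined in both directions to all of $V(H_i)$. Call the new vertices \emph{hubs}. For $K\subseteq U'$ put
\[
J_K=J^+-\bigcup_{u\in U'\setminus K}B_u.
\]
A \emph{cut} of $J_K$ is a set $A\subseteq V(J_K)\setminus S$ that contains a hub and for which $N^-_{J_K}(A)$ contains no hub. Its \emph{order} is $|N^-_{J_K}(A)|$. Cuts exist, since $V(J_K)\setminus S$ is one. Let $\lambda(K)$ be the least order of a cut of $J_K$. Restricting cuts shows that $\lambda(K)\le\lambda(K')$ for $K\subseteq K'$.

We have $\lambda(U')\ge s$. Indeed, a cut $A$ of $J^+$ of order less than $s$ that contains $h_i$ also contains a vertex of $H_i$, and $N^-(A)$ would separate that vertex from $S$ in $J$.

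\medskip\noindent\textbf{Claim.}
\emph{If $\lambda(K)=r<s$, there is $K'$ with $K\subseteq K'\subseteq U'$, $|K'\setminus K|\le4n$ and $\lambda(K')>r$.}

\smallskip
In the proof of the claim, $N^-$ refers to $J_K$. Call a cut of $J_K$ \emph{tight} if it has order $r$. Define $\pi\colon V(J^+)\to V(J_K)$ by mapping $B_u$ to $h_i$ for $u\in V(H_i)\setminus K$, and fixing all other vertices. A \emph{link} is a pair $(\pi(x),\pi(y))$ of distinct vertices, where $xy$ is an arc of $J^+$ that is not in $J_K$. At least one end of each link is a hub. A link $(a,b)$ \emph{enters} $A$ if $b\in A$ and $a\notin A\cup N^-(A)$.

Every tight cut $A$ is entered by a link. Otherwise every in-neighbour $x$ of $\pi^{-1}(A)$ in $J^+$ has $\pi(x)\in N^-(A)$. Then $\pi(x)$ is not a hub, so $x=\pi(x)$. Thus $\pi^{-1}(A)$ is a cut of $J^+$ of order at most $r$, which is impossible.

We also have the following uncrossing property, for any set $L$ of links.
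\begin{enumerate}
\item[$(*)$] If two tight cuts share a hub and no link of $L$ enters either, then their union and intersection are tight, and no link of $L$ enters them.
\end{enumerate}
To see this, add $L$ to $J_K$ as arcs. The two cuts still have $r$ in-neighbours each. Their union and intersection are cuts of $J_K$, so each has at least $r$ in-neighbours already in $J_K$. Submodularity in the enlarged digraph forces equality throughout.

We now find a small set of links that enters all tight cuts. Let $L_0$ be the set of all links whose head is a hub. For $j=1,2,\dots$, as long as possible, choose an inclusion-minimal tight cut $A_j$ entered by no link of $L_0\cup\{e_1,\dots,e_{j-1}\}$, and choose a link $e_j=(a_j,b_j)$ entering $A_j$. Since $e_j\notin L_0$, its head is not a hub, and so $a_j$ is a hub. Let $L_1$ be the set of chosen links.

Suppose that $j<l$ and that $A_j$ and $A_l$ share a hub. By $(*)$ and minimality, $A_j\subseteq A_l$. The link $e_j$ does not enter $A_l$, and the hub $a_j$ is not in $N^-(A_l)$, so $a_j\in A_l\setminus A_j$. Therefore the sets of hubs contained in the $A_j$ are distinct and nonempty, and any two are nested or disjoint. Hence $|L_1|\le2n-1$.

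Choose a minimal $L_0'\subseteq L_0$ such that every tight cut is entered by a link of $L=L_0'\cup L_1$. Suppose that distinct $e,e'\in L_0'$ have the same head $h$. By minimality there are tight cuts $A$ and $A'$ for which the only entering links in $L$ are $e$ and $e'$, respectively. Both cuts contain $h$. By $(*)$, the cut $A\cup A'$ is tight and is entered by no link of $L\setminus\{e,e'\}$. So we may assume that $e$ enters it. But then $e$ enters $A'$ too, a contradiction. Hence $|L_0'|\le n$.

For each link $(a,b)\in L$, choose an arc $xy$ that gives rise to it, and add to $K$ those $u\in U'\setminus K$ for which $B_u$ contains $x$ or $y$. This adds at most one element for each link of $L_1$ and at most two for each link of $L_0'$. The resulting set $K'$ has $|K'\setminus K|\le4n$. Since the sets $B_u$ are strong, for each $(a,b)\in L$ there is an $a$--$b$ path in $J_{K'}$ with no internal vertex in $J_K$.

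Suppose that $J_{K'}$ has a cut $A'$ of order at most $r$. Then $A=A'\cap V(J_K)$ is tight and $N^-_{J_{K'}}(A')=N^-(A)$. Some link of $L$ enters $A$. The corresponding path goes from outside $A'$ into $A'$ and avoids $N^-_{J_{K'}}(A')$. This contradiction proves the claim.

\medskip
Starting from $K=\emptyset$ and applying the claim at most $s$ times, we obtain $K$ with $|K|\le4sn$ and $\lambda(K)\ge s$. Choose $u\in U'\setminus K$. Then $\lambda(U'\setminus\{u\})\ge s$. We show that $u$ is as required.

Suppose not. Then there is a set $T$ of fewer than $s$ vertices of $J-B_u$ such that the set $A$ of vertices of $J-B_u-T$ not reachable there from $S\setminus T$ meets $U$. Every $H$-neighbour of a vertex of $A\cap U$ lies in $A\cup T\cup\{u\}$. So $H[A\cap U]$ has minimum degree at least $16s$, and has a $4s$-connected subgraph. By the maximality of our collection, $A$ meets some $H_i$.

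Each graph $H_j-(T\cup\{u\})$ is connected, so its vertex set is contained in $A$ or disjoint from $A$. Add to $A$ all hubs $h_j$ for which $H_j$ meets $A$. The result is a cut of $J^+-B_u$ whose in-neighbours all lie in $T$. This contradicts $\lambda(U'\setminus\{u\})\ge s$.
\end{proof}

\section{Linking parts from outside}

\begin{proposition}\label{prop:outside}
Let $m\ge1$ and $k,f\ge0$, and suppose that $\mc X\subseteq\mc P$ is not $(4k+9f+360m,f)$-colourable. Then there is $\mc Y\subseteq\mc X$ that is not $(k,f+8m)$-colourable and has the following property.

For any disjoint $\mc A,\mc B\subseteq\mc Y$ with $|\mc A|=|\mc B|\le m$, there are $|\mc A|$ disjoint paths, one starting in each part of $\mc A$ and one ending in each part of $\mc B$, whose internal vertices all lie in $V(\mc X\setminus\mc Y)$.
\end{proposition}

\begin{proof}
Put $s=4m$. Apply Lemma~\ref{lem:roots} to $V(\mc X)$ to obtain $S$ and $C$. Thus $|S|\le4m$, and
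\begin{equation}\label{eq:C}
C\text{ is not }(4k+9f+360m,\,f+4m)\text{-colourable}.
\end{equation}
Let $\mc U_0$ be the family of parts that meet $C$ but not $S$. Say that $P\in\mc U_0$ is \emph{fed by} a set $W\supseteq S$ if, for every $T\subseteq V(D)\setminus P$ with $|T|<m$, more than $2m$ vertices of $S$ have a path to $P$ in $D[W\cup P]-T$.

\medskip\noindent\emph{Step 1: ordering the parts.}
We partition $\mc U_0$ into a $68m$-sparse family $\mc R$ and a sequence $P_1,\dots,P_n$ such that, with $W_0=V(\mc X)\setminus(P_1\cup\dots\cup P_n)$,
\begin{equation}\label{eq:fed}
\text{each }P_j\text{ is fed by }W_0\cup P_1\cup\dots\cup P_{j-1}.
\end{equation}

Form $J$ from $D[V(\mc X)]$ by adding a vertex $g_P$ for each $P\in\mc U_0$. Join $g_P$ in both directions to every vertex of $P$, and to $g_{P'}$ for every $G$-neighbour $P'\in\mc U_0$ of $P$. Start with $\mc U=\mc U_0$ and $\mc R=\emptyset$, and repeat the following until $\mc U$ is empty.
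\begin{itemize}
\item If some part has degree less than $17s$ in $G[\mc U]$, move it from $\mc U$ to $\mc R$ and leave $J$ unchanged.
\item Otherwise apply Lemma~\ref{lem:delete} to the vertices $g_P$ for $P\in\mc U$, the strong sets $P\cup\{g_P\}$, and the copy of $G[\mc U]$. Remove the part $P$ that it provides from $\mc U$, and delete $P\cup\{g_P\}$ from $J$.
\end{itemize}
The second operation requires all $g_P$ with $P\in\mc U$ to be $s$-reachable. Consider its first use, when $J$ is still intact, and let $T\not\ni g_P$ have size less than $s$. Then $P$ has a neighbour $P'\in\mc U$ with $P'\cup\{g_{P'}\}$ disjoint from $T$. By Lemma~\ref{lem:roots}, some path from $S$ to $P'\cap C$ avoids $T$, and it extends through $g_{P'}$ to $g_P$. At later uses, $s$-reachability follows from the conclusion of Lemma~\ref{lem:delete}.

The final family $\mc R$, taken in reverse order, is $17s$-sparse. Let $P_1,\dots,P_n$ be the parts deleted from $J$, in reverse order of deletion.

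To prove \eqref{eq:fed}, let $T\subseteq V(D)\setminus P_j$ with $|T|<m$. Let $S'$ be the set of vertices of $S$ that reach $P_j$ in $D_j=D[W_0\cup P_1\cup\dots\cup P_j]-T$. Consider $J$ just before $P_j$ was deleted, and put
\[
T^*=T\cup S'\cup\{g_P:P\in\mc U_0,\ P\cap T\ne\emptyset\}.
\]
Suppose that $J-T^*$ has a path from $S$ to $g_{P_j}$. Replacing each $g_P$ on it by a path inside the strong set $P$ gives a walk from $S\setminus S'$ to $P_j$ in $D_j$, which is impossible. Since $g_{P_j}\notin T^*$ and $g_{P_j}$ is $s$-reachable, we get $|T^*|\ge4m$. Hence $|S'|\ge4m-2|T|>2m$.

\medskip\noindent\emph{Step 2: layers.}
For $i=1,2,\dots$, let $\mc L_i$ consist of the parts of $\mc U_0\setminus\mc R$ that lie in no earlier layer and are fed by $W_{i-1}$. Put $W_i=W_{i-1}\cup V(\mc L_i)$. By \eqref{eq:fed}, the layers exhaust $\mc U_0\setminus\mc R$. We claim that
\begin{equation}\label{eq:shield}
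\text{each }P\in\mc L_i\text{ is $2m$-shielded from }V(\mc L_1\cup\dots\cup\mc L_{i-2}).
\end{equation}
This is trivial for $i\le2$. If it fails for some $i\ge3$, then Lemma~\ref{lem:fan} gives an in-fan of size $2m$ for $P$ in $\mc L_1\cup\dots\cup\mc L_{i-2}$. Any set $T\subseteq V(D)\setminus P$ with $|T|<m$ misses one of its paths together with the part $P'$ in which that path starts. More than $2m$ vertices of $S$ reach $P'$ in $D[W_{i-2}]-T$, and they all continue through $P'$ and that path to $P$. So $P$ is fed by $W_{i-2}$, contrary to $P\in\mc L_i$.

Let $\mc V\subseteq\mc U_0\setminus\mc R$. By \eqref{eq:shield}, we can apply Lemma~\ref{lem:peel} with $d=2m$, and with the parts as pieces, separately to the odd and to the even layers. For all $k',f'$ this gives:
\begin{equation}\label{eq:layers}
\begin{gathered}
\text{if every }\mc V\cap\mc L_i\text{ is }(k',f'+2m)\text{-colourable,}\\
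\text{then }\mc V\text{ is }(2k'+2f'+12m,\,f')\text{-colourable.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: both directions.}
Carry out Steps 1 and 2 again with all arcs reversed, using the same $S$, $C$ and $\mc U_0$. This gives $\mc R'$, layers $\mc L'_j$ and sets $W'_j$.

Suppose that every $\mc L_i\cap\mc L'_j$ is $(k,f+8m)$-colourable. By the reversed form of \eqref{eq:layers}, every $\mc L_i\setminus\mc R'$ is $(2k+2f+24m,f+6m)$-colourable. By \eqref{eq:layers}, the family $\mc U_0\setminus(\mc R\cup\mc R')$ is then $(4k+6f+68m,f+4m)$-colourable. By Lemma~\ref{lem:basic}(b), each of $\mc R$ and $\mc R'$ is $(f+140m,f+4m)$-colourable, and the family of parts meeting $S$ is $(f+12m,f+4m)$-colourable. These four families cover $C$, and their palettes have total size $4k+9f+360m$. This contradicts \eqref{eq:C}.

So some $\mc Y=\mc L_i\cap\mc L'_j$ is not $(k,f+8m)$-colourable. Both $W_{i-1}$ and $W'_{j-1}$ lie in $W=V(\mc X\setminus\mc Y)$. Let $P,P'\in\mc Y$ be distinct, and let $T\subseteq W$ with $|T|<m$. More than $2m$ vertices of $S$ are reachable from $P$ through $W\setminus T$, and more than $2m$ reach $P'$ through $W\setminus T$. Since $|S|\le4m$, some vertex does both. Hence there is a path from $P$ to $P'$ with all internal vertices in $W\setminus T$.

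Given $\mc A$ and $\mc B$, take $D[W\cup V(\mc A\cup\mc B)]$ and contract each part of $\mc A\cup\mc B$ to a vertex. A set of fewer than $|\mc A|$ vertices misses a member of $\mc A$ and a member of $\mc B$, so it does not separate $\mc A$ from $\mc B$. Menger's theorem gives the required paths.
\end{proof}

\begin{proposition}\label{prop:link}
Let $m\ge1$ and $\chi_Z(D)>16k+2088m$. Then there is $\mc X\subseteq\mc P$ that is not $(k,16m)$-colourable and has the following property.

Let $x_1,y_1,\dots,x_\ell,y_\ell$, with $\ell\le m$, lie in $2\ell$ distinct parts of $\mc X$, and let $\mc T$ be the family of these parts. Let $\mc H\subseteq\mc X\setminus\mc T$ be nonempty, with $G[\mc H]$ of minimum degree at least $40m$. Then there are $\ell$ disjoint paths, the $i$th from $x_i$ to $y_i$, that avoid $V(\mc X\setminus(\mc T\cup\mc H))$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:outside} to $\mc P$ with $f=0$ to get $\mc X_1$ that is not $(4k+432m,8m)$-colourable. Apply it to $\mc X_1$ with $f=8m$ to get $\mc X\subseteq\mc X_1$ that is not $(k,16m)$-colourable.

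Let the vertices and $\mc H$ be given. By Theorem~\ref{thm:mader}, $G[\mc H]$ has a $10m$-connected subgraph $H$. Choose disjoint sets $\mc A,\mc B$ of $\ell$ vertices of $H$. Join the parts of the $x_i$ to $\mc A$ by disjoint paths with internal vertices in $V(\mc P\setminus\mc X_1)$. Join $\mc B$ to the parts of the $y_i$ by disjoint paths with internal vertices in $V(\mc X_1\setminus\mc X)$. These two systems of paths are disjoint from each other.

Say that the part of $x_i$ is joined to $A_i\in\mc A$, and that $B_i\in\mc B$ is joined to the part of $y_i$. By Theorem~\ref{thm:TW}, $H$ has disjoint paths joining $A_i$ to $B_i$ for $i\in[\ell]$. Parts are strong, and adjacent parts are joined by arcs in both directions. So the three systems combine to give the required paths in $D$.
\end{proof}

\section{Branch vertices and switches}

\begin{lemma}\label{lem:branch}
Let $0\le d^-,d^+\le d$, and suppose that $\mc X\subseteq\mc P$ is not $(10d+6f+4,f)$-colourable. Then there are $P\in\mc X$ and $b\in P$ such that $\{b\}$ has an in-fan $\mc S^-$ of size $d^-$ and an out-fan $\mc S^+$ of size $d^+$ in $\mc X\setminus\{P\}$, with $\mc S^-\cap\mc S^+=\emptyset$.
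\end{lemma}

\begin{proof}
Order $\mc X$ arbitrarily as $P_1,\dots,P_n$. Let $Y_i$ be the set of $b\in P_i$ such that $\{b\}$ has no in-fan of size $d^-$ in $\{P_1,\dots,P_{i-1}\}$. Apply Lemma~\ref{lem:peel} with single vertices as pieces and $k=2(f+d+1)$. Condition (i) holds by Lemma~\ref{lem:basic}(c), and (ii) holds by Lemma~\ref{lem:fan}. So $\bigcup_iY_i$ is $(5d+3f+2,f)$-colourable.

By symmetry, the same holds for the set of vertices of $V(\mc X)$ with no out-fan of size $d^+$ in the parts after their own. By Lemma~\ref{lem:basic}(a), some $b\in V(\mc X)$ lies in neither set. It has an in-fan in earlier parts and an out-fan in later parts.
\end{proof}

A \emph{switch} with \emph{support} $\mc S\subseteq\mc P$ is a pair of paths with the same first vertex $x$ and the same last vertex $y$, such that $x$ and $y$ lie in distinct parts $I,O\in\mc S$ and all internal vertices of both paths lie in $V(\mc S\setminus\{I,O\})$. The two paths may intersect. A support may have to be large, but we can choose it so that it is cheap to remove.

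\begin{lemma}\label{lem:switch}
Let $\Gamma$ be a finite abelian group, and let $w\colon E(D)\to\Gamma$ take at most two values on $Z$, none of them zero. Suppose that $\mc X\subseteq\mc P$ and $\chi_Z(V(\mc X))>30$. Then there is a switch whose two paths have different weights, with support $\mc S\subseteq\mc X$, and there is $P^*\in\mc S$ such that every part of $\mc X\setminus\{P^*\}$ has at most $9$ $G$-neighbours in $\mc S$.
\end{lemma}

\begin{proof}
Let $\widehat D$ be the digraph on $\mc X$ obtained from $D[V(\mc X)]$ by contracting each part. Some strong component $\mc X'$ of $\widehat D$ has $\chi_Z(V(\mc X'))>30$. Choose any $P^*\in\mc X'$. Some strong component $\mc X''$ of $\widehat D[\mc X']-P^*$ has $\chi_Z(V(\mc X''))>28$. As $\mc X'$ is strong, there is an arc $xx'$ of $D$ with $x'\in V(\mc X'')$ and with $x$ in a part $I\in\mc X'\setminus\mc X''$.

Take a breadth-first out-tree of $\widehat D[\mc X'']$ rooted at the part of $x'$. Represent each of its arcs by an arc of $D$. In each part of $\mc X''$, take a spanning out-tree rooted at the head of the representative entering it, or at $x'$ for the root part. Together these form a spanning out-tree of $D[V(\mc X'')]$. Let $R(v)$ be its path from $x'$ to $v$, and put $\phi(v)=w(R(v))$.

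No arc of $\widehat D[\mc X'']$ advances by more than one breadth-first layer. So a cycle that uses only layers of one parity stays in one layer. Hence some layer $\mc L$ has $\chi_Z(V(\mc L))>14$. Splitting each part into two acyclic sets, we find $Y\subseteq V(\mc L)$ with $\chi_Z(Y)>7$ that meets every part in an acyclic set.

Order $\mc L$ arbitrarily. The vertices of $Y$ with no out-neighbour in an earlier part of $\mc L$ form an acyclic set, since a cycle on them would stay in one part. The same holds with ``later'' in place of ``earlier''. Removing both sets from $Y$ leaves $Y'$ with $\chi_Z(Y')>5$. Each vertex of $Y'$ has out-neighbours in at least two parts of $\mc L$ other than its own.

Call an arc $uv$ \emph{defective} if $\phi(u)+w(uv)\ne\phi(v)$. Graphs of maximum degree at most four are $5$-colourable, so there is $c\colon\Gamma\to[5]$ with $c(g)\ne c(g+a)$ for all $g\in\Gamma$ and all values $a$ of $w$ on $Z$. The colouring $c\circ\phi$ of $Y'$ is not proper, so some monochromatic cycle $Q$ in $Y'$ contains an arc of $Z$. That arc is defective.

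Let $P$ be the part containing its head. The cycle $Q$ does not lie in $P$. Following $Q$ backwards from that head gives a path $v_0v_1\dots v_j$ that contains a defective arc and has $v_0\notin P$ and $v_1,\dots,v_j\in P$. Truncate it so that its last arc is its only defective arc. Then
\[
\phi(v_0)+w(v_0v_1\dots v_j)\ne\phi(v_j).
\]
Choose an out-neighbour $y$ of $v_j$ in a part $O\in\mc L$ that contains neither $v_0$ nor $v_j$. For $v\in V(\mc L)$, the path $R(v)$ meets $V(\mc L)$ only in the part of $v$. Therefore
\[
x\,R(v_j)\,y\qquad\text{and}\qquad x\,R(v_0)\,v_1\dots v_j\,y
\]
are paths, and their weights differ. They form a switch whose support $\mc S$ consists of $I$, $O$, $P^*$ and the parts met by $R(v_0)$ or $R(v_j)$.

If a part of $\mc X\setminus\{P^*\}$ has a $G$-neighbour in $\mc X''$, then it lies in $\mc X''$ itself, and its $G$-neighbours in $\mc X''$ lie in three consecutive layers. Each of $R(v_0)$ and $R(v_j)$ meets at most one part per layer. So every part of $\mc X\setminus\{P^*\}$ has at most $3+3+3$ neighbours in $\mc S$.
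\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $F$ is nonempty. Put $m=|V(F)|+\sum_eq_e$. Since $16\cdot544+2088<11000$, Proposition~\ref{prop:link} gives a family $\mc X$ that is not $(544m,16m)$-colourable and has the linking property stated there.

\medskip\noindent\emph{Switches.}
We apply Lemma~\ref{lem:switch} fewer than $m$ times, each time to $\mc X$ with the previous supports removed. To check that this is possible, order the supports found so far as they were chosen, with the exceptional part $P^*$ first within each. Each of their parts has at most $9$ earlier neighbours in each support. So their union is $9m$-sparse, and hence $(34m,16m)$-colourable. The remaining family is therefore not $(510m,16m)$-colourable. As $30(16m+1)\le510m$, Lemma~\ref{lem:basic}(c) shows that its union has $\chi_Z>30$.

Treat the arcs $e$ of $F$ one at a time. Start with $\Sigma=\{0\}\subseteq\mathbb Z/q_e\mathbb Z$. While $\Sigma$ is not the whole group, its stabilizer $\Lambda=\{g:\Sigma+g=\Sigma\}$ is a proper subgroup. The values of $w_e$ on $Z$ are generators, so they are nonzero modulo $\Lambda$. Lemma~\ref{lem:switch}, applied in the quotient by $\Lambda$, gives a switch whose two $w_e$-weights differ by some $\delta\notin\Lambda$. Assign it to $e$, and replace $\Sigma$ by the strictly larger set $\Sigma\cup(\Sigma+\delta)$.

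In the end $e$ has $p_e\le q_e-1$ switches, and every residue modulo $q_e$ is the sum of a subfamily of their weight differences.

\medskip\noindent\emph{Branch vertices.}
Remove all supports from $\mc X$. Then repeatedly remove parts with fewer than $48m$ remaining $G$-neighbours, and let $\mc K$ be the family that is left. The parts removed in the second stage form a $48m$-sparse family, which is $(112m,16m)$-colourable. So $\mc K$ is not $(398m,16m)$-colourable, and $G[\mc K]$ has minimum degree at least $48m$.

For each $v\in V(F)$ in turn, apply Lemma~\ref{lem:branch}, with $d=2m$ and $f=16m$, to the unused parts of $\mc K$. We ask for a vertex $b_v$ with an in-fan of size $2d_F^-(v)$ and an out-fan of size $2d_F^+(v)$, and mark the part of $b_v$ and the parts of both fans as used. In total $|V(F)|+4|E(F)|\le4m$ parts are used, and they form a $(24m,16m)$-colourable family. Thus the unused parts are never $(374m,16m)$-colourable. Since $10d+6f+4\le120m$, the lemma applies each time.

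For every part $P$ in these fans, greedily choose an unused $G$-neighbour $\sigma(P)\in\mc K$, all of them distinct. Let $\mc H$ consist of the parts of $\mc K$ that are neither used nor of the form $\sigma(P)$. At most $8m$ parts are excluded, so $\mc H$ is nonempty and $G[\mc H]$ has minimum degree at least $40m$.

Let $\mc S$ be the in-fan of $b_v$, and put $\ell=d_F^-(v)$, so that $|\mc S|=2\ell$. For each $P\in\mc S$, choose an arc from a vertex $z_P\in\sigma(P)$ into $P$. Add these vertices and arcs to $D[V(\mc S)\cup\{b_v\}]$. A set of fewer than $\ell$ vertices not containing $b_v$ misses, for some $P\in\mc S$, both $P\cup\{z_P\}$ and the fan path starting in $P$. So it does not separate the vertices $z_P$ from $b_v$. By Menger's theorem there are $\ell$ paths from distinct vertices $z_P$ to $b_v$, disjoint except at $b_v$, with internal vertices in $V(\mc S)$. Call them \emph{in-legs}.

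Symmetrically, we obtain $d_F^+(v)$ \emph{out-legs} starting at $b_v$. Assign the in-legs and out-legs at $b_v$ bijectively to the arcs of $F$ entering and leaving $v$, respectively.

\medskip\noindent\emph{Assembly.}
For each arc $e=uv$ of $F$, list its out-leg at $b_u$, then its $p_e$ switches, and then its in-leg at $b_v$. We must join the last vertex of each item to the first vertex of the next. Over all arcs this gives $\sum_e(p_e+1)\le m$ pairs of vertices.

These vertices lie in distinct parts, which form a family $\mc T\subseteq\mc X\setminus\mc H$. All other vertices of the legs and switches, and all the $b_v$, lie in $V(\mc X\setminus(\mc T\cup\mc H))$. By Proposition~\ref{prop:link}, the pairs can be joined by disjoint paths that avoid this set.

Any choice of one path from each switch now gives a subdivision of $F$ with branch vertices $b_v$. As the choices at the switches of $e$ vary, $w_e(R_e)$ takes every value in $\mathbb Z/q_e\mathbb Z$. The choices for different arcs are independent, so we can make $w_e(R_e)=r_e$ for all $e$. \qed

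\end{document}
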